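# A short proof of free boundary regularity for the fractional obstacle problem with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garofalo, Petrosyan, Pop and Smit Vega Garcia proved that the regular free boundary in the obstacle problem for $(-\Delta)^s+b\cdot\nabla+c$, with $s>1/2$, is open and of class $C^{1+\gamma}$ for some $\gamma>0$. We give a short self-contained proof under the same hypotheses and obtain $\gamma=2s-1$. The proof rests on comparing two solutions. It uses no monotonicity formula, epiperimetric inequality, boundary Harnack principle or $C^{1+\alpha}$ estimate for rescalings, and it quotes no classification of blow-ups.

## 1. Introduction

### The theorem

Let $0<s<1$. Hölder norms include the supremum norm. We consider

$$
\min\{(-\Delta)^s w-f,\ w\}=0\ \text{ in }\mathbb R^n,\qquad w\in C^{1+s}(\mathbb R^n),\quad f\in C^\theta(\mathbb R^n),\quad 1-s<\theta<1. \tag{1}
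$$

Let $\Gamma=\partial\{w=0\}$. Let $W(x,y)$, $y\ge0$, be the Caffarelli–Silvestre extension of $w$, so that $-\lim_{y\downarrow0}y^{1-2s}W_y=c_s(-\Delta)^sw$ with $c_s>0$. For $z\in\Gamma$ set

$$
v_z=W+\frac{c_s}{2s}f(z)\,y^{2s},\qquad d_z(r)^2=\int_{\{|x|^2+y^2=1,\ y>0\}}v_z(z+rx,ry)^2\,y^{1-2s}.
$$

By continuity $f(z)=(-\Delta)^sw(z)$, so these objects depend only on $w$. The point $z$ is **regular** if $d_z(r)>0$ for small $r$ and

$$
r\,d_z'(r)/d_z(r)\to1+s\qquad\text{as } r\downarrow0. \tag{2}
$$

**Theorem.** *Let $w$ solve (1), let $x_0\in\Gamma$ be regular, and put $\gamma=\theta+s-1$. Then, after a rotation, there is $G\in C^{1+\gamma}(\mathbb R^{n-1})$ such that, in a neighborhood of $x_0$,*

$$
\{w=0\}=\{x_n\le G(x')\},\qquad \Gamma=\{x_n=G(x')\},
$$

*and every point of $\Gamma$ in this neighborhood is regular.*

**Corollary.** *Let $s\in(1/2,1)$, $b\in C^s(\mathbb R^n;\mathbb R^n)$, $c\in C^s(\mathbb R^n)$ and $\varphi\in C^{3s}(\mathbb R^n)$. Let $u\in C^{1+s}(\mathbb R^n)$ solve*

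$$
\min\{(-\Delta)^su+b\cdot\nabla u+cu,\ u-\varphi\}=0 .
$$

*Near a regular free boundary point, all free boundary points are regular and $\{u=\varphi\}$ is the subgraph of a $C^{2s}$ function.*

*Proof.* Take $w=u-\varphi$ and $f=-(-\Delta)^s\varphi-b\cdot\nabla u-cu\in C^s$. Then $\theta=s>1-s$ and $\gamma=2s-1$. ∎

The Corollary contains both main theorems of [GPPS], Theorems 1.2 and 1.3. (Their displayed conclusions have the free boundary on the left where the contact set is meant.)

The two notions of regular point agree. The function $v_z$ is the height function of [GPPS], where $c_s$ is normalized to $1$, and their removal of the drift leaves $w$ unchanged. Up to a constant factor in $d_z$, their definition is (2) with $\max\{d_z,r^{1+q}\}$ in place of $d_z$, for $s<q<2s-\frac12$. Integrating either condition gives $d_z(r)=r^{1+s+o(1)}$, so in either case the maximum equals $d_z$ for small $r$.

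### Previous proofs

*Boundary Harnack.* Athanasopoulos, Caffarelli and Salsa [ACS] treated $s=1/2$. Caffarelli, Salsa and Silvestre [CSS] treated all $s$ with $\varphi\in C^{2,1}$; see [CRS, RW] for general kernels. This method differentiates the equation, and these results assume smoother data than the Corollary allows.

*Epiperimetric inequalities.* Weiss's method [We] was brought to the thin obstacle problem in [FS, GPS] and to the fractional problem in [GPPS, Ge]. The proof in [GPPS] uses the Almgren-type monotonicity formula and the Schauder estimates of [PP], the classification of blow-ups of [CSS], a Weiss-type monotonicity formula, and an epiperimetric inequality. Its exponent is not explicit.

The simplest version of this method that I know is the direct one of Colombo, Spolaor and Velichkov [CSV]. Carducci [Ca] extended it to all $s$, for obstacles of class $C^{2+\alpha}$ or better. It shortens the proof of the inequality, but the free boundary theorem still needs both monotonicity formulas and $C^{1+\alpha}$ estimates.

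*Linearization.* Andersson [An] linearized around the half-space solution for the Lamé system, where compactness of the normalized errors is delicate. Rüland and Shi [RS] adapted his method to $s=1/2$ with Hölder coefficients, obtaining compactness from the epiperimetric inequality. Improvement of flatness was used by De Silva [DS] for the one-phase problem, and by Savin and Yu [SY] at other frequencies of the thin obstacle problem.

For smoother data, [AR, Ku] prove higher regularity, starting from initial regularity of the kind proved here.

### What is new

We also linearize. The simplification is that one elementary fact drives the argument: *the positive part of the difference of two solutions is a subsolution, up to an explicit correction* (Lemma 1). This fact does three jobs.

1. It gives compactness, both of blow-ups and of normalized errors.
2. It locates the free boundary with an error linear in the flatness.
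3. With a Poincaré inequality, it shows that blow-ups are two-dimensional.

A single iteration then yields nondegeneracy, uniqueness of blow-ups, openness of the regular set and the $C^{1+\gamma}$ graph. I have not found the exponent $2s-1$ in the literature under these hypotheses. I make no claim about its optimality.

Several devices are borrowed, and all are proved below. The quadratic barrier in Lemma 2 is the one applied to directional derivatives in [ACS, CSS]. Tangential differentiation of homogeneous solutions appears in [GPPS, Appendix]. Comparison with a homogeneous extension is Weiss's device [We]. Reduction to two dimensions by an eigenvalue inequality appears for $s=1/2$ in [PSU, Chapter 9], through the Alt–Caffarelli–Friedman formula.

## 2. Setting

We work in $\{X=(x,y):y\ge0\}$ and identify $\mathbb R^n$ with $\{y=0\}$. Put

$$
B_r=\{|X|<r,\ y\ge0\},\qquad S_r=\{|X|=r,\ y\ge0\},\qquad B_r'=B_r\cap\mathbb R^n .
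$$

**All integrals, and the spaces $L^2$ and $H^1$, carry the weight $y^{1-2s}$, except integrals over subsets of $\mathbb R^n$ (marked $dx$) and radial integrals (marked $dr$).** A *test function* is a compactly supported $H^1$ function. It need not vanish on $\mathbb R^n$. Set $\mathcal E(v,\zeta)=\int\nabla v\cdot\nabla\zeta$. We call $v$ a *subsolution* if $\mathcal E(v,\zeta)\le0$ for all test functions $\zeta\ge0$. Note that

$$
\mathcal E(y^{2s},\zeta)=-2s\int\zeta\,dx. \tag{3}
$$

From now on $c,C>0$ denote constants depending only on $n,s,\gamma$, unless indicated.

We quote only the following classical linear facts.

* The extension $W$ is continuous, lies in $H^1_{\rm loc}$, and satisfies $\mathcal E(W,\zeta)=c_s\int\zeta\,(-\Delta)^sw\,dx$ [CS]. The operator $(-\Delta)^s$ maps $C^{1+s}$ to $C^{1-s}$ and $C^{3s}$ to $C^s$ [Si, §2].
* On $B_r$ and on $S_1$, the embedding $H^1\subset L^2$ is compact, and the trace on $\{y=0\}$ is bounded into unweighted $L^2$.
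* The maximum of a subsolution and a constant is a subsolution. Subsolutions obey the maximum principle. A subsolution $\Sigma\ge0$ in $B_{\bar r}$ satisfies, for $r<\bar r$,
$$
\sup_{B_r}\Sigma+\|\nabla\Sigma\|_{L^2(B_r)}\le C_{r,\bar r}\|\Sigma\|_{L^2(B_{\bar r})}. \tag{4}
$$
After even reflection, these are standard for the $A_2$ weight $|y|^{1-2s}$; see [FKS, §2] and [HKM, Chapter 3].

### Local solutions

A continuous function $v\in H^1_{\rm loc}$ is a **$\delta$-solution** if $v\ge0$ on $\{y=0\}$ and there is a function $g(x)$ with $|g|\le\delta$ such that

$$
\mathcal E(v,\zeta)\ge\int g\zeta\,dx\quad\text{for every test function $\zeta$ with $v+\zeta\ge0$ on }\{y=0\}. \tag{5}
$$

Write $\Lambda(v)=\{x:v(x,0)=0\}$, and let $\Gamma(v)$ be its boundary in $\{y=0\}$. We record four immediate properties.

* Equality holds in (5) if $\zeta$ is bounded and its trace vanishes near $\Lambda(v)$, since small multiples of $\pm\zeta$ are admissible.
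* If $v$ has datum $g$, then $v(r\,\cdot)/D$ has datum $r^{2s}g(r\,\cdot)/D$ for $r,D>0$.
* By (1) and (3), $v_z$ satisfies (5) with $g=c_s(f-f(z))$.
* Let $d(r)^2=\int_{S_1}v(r\,\cdot)^2$. Testing with $\pm\chi(|X|)v$, for cutoffs $\chi$, gives for a.e. $r$
$$
r^{n+1-2s}\,d(r)d'(r)=\int_{S_r}v\,\partial_rv=\int_{B_r}|\nabla v|^2-\int_{B_r'}gv\,dx. \tag{6}
$$
The right side is continuous in $r$. Thus $d^2$ is $C^1$, and the outer terms agree whenever $d(r)>0$.

### Half-space solutions

Write $(t,y)=R(\cos\omega,\sin\omega)$ with $0\le\omega\le\pi$, and put

$$
U(t,y)=\Big(\frac{t+R}{2}\Big)^s,\qquad H(t,y)=\frac{t-sR}{1-s}\,U(t,y).
$$

Then $H(t,0)=t_+^{1+s}$ and $H_t=(1+s)U$.

A function $R^\lambda\psi(\omega)$ solves $\operatorname{div}(y^{1-2s}\nabla\,\cdot)=0$ in $\{y>0\}$ exactly when

$$
A\psi:=-\psi''-(1-2s)\cot\omega\,\psi'=\lambda(\lambda+1-2s)\psi. \tag{7}
$$

With $T=1+\cos\omega$, direct differentiation gives

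$$
A\,T^\lambda=\lambda(\lambda+1-2s)\,T^\lambda-2\lambda(\lambda-s)\,T^{\lambda-1}. \tag{8}
$$

The angular parts of $U$ and $H$ are multiples of $T^s$ and $T^{1+s}-(1+s)T^s$. By (8), both functions solve the equation. For $t>0$, $H$ is smooth and even in $y$. For $t<0$, it is $y^{2s}$ times a smooth negative function, because $t+R=y^2/(R-t)$. Hence

$$
-\lim_{y\downarrow0}y^{1-2s}H_y=c\,(-t)_+^{1-s}. \tag{9}
$$

For a nonconstant affine function $\ell$ on $\mathbb R^n$ define

$$
h_\ell(x,y)=|\nabla\ell|^{1+s}\,H\big(\ell(x)/|\nabla\ell|,\ y\big).
$$

By (9), this is a $0$-solution, with trace $\ell_+^{1+s}$. We write $h_p$ when $\ell(x)=p\cdot x$, and $h=h_{e_n}$. Since $H_t$ is continuous, $\ell\mapsto h_\ell$ is a $C^1$ map into $C(\overline{B_r})$ for every $r$. For $m(x)=m_0+m'\cdot x'+m_nx_n$,

$$
\dot h_m:=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}h_{x_n+\varepsilon m}=(1+s)\big[(m_0+m'\cdot x')\,U+m_nH\big], \tag{10}
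$$

where $U$ and $H$ are evaluated at $(x_n,y)$.

## 3. Comparing two solutions

**Lemma 1.** *Let $v,\tilde v$ be $\delta$-solutions in $B_{\bar r}$. Let $Q$ be smooth, with $Q\ge0$ on $\{y=0\}$ and $\mathcal E(Q,\cdot)=0$. Then*

$$
\Big(v-\tilde v+\frac\delta s\,y^{2s}-Q\Big)_+
$$

*is a subsolution. Consequently, for $r<\bar r$,*

$$
\sup_{B_r}|v-\tilde v|+\|\nabla(v-\tilde v)\|_{L^2(B_r)}\le C_{r,\bar r}\big(\|v-\tilde v\|_{L^2(B_{\bar r})}+\delta\big). \tag{11}
$$

*Proof.* Let $\Psi$ be the function in parentheses. For a bounded test function $\zeta\ge0$ supported away from $\Lambda(v)$, (5) and (3) give

$$
\mathcal E(\Psi,\zeta)\le(\delta+\delta-2\delta)\int\zeta\,dx=0 .
$$

On $\Lambda(v)$ we have $\Psi\le0$. So for $\tau>0$ the function $\max\{\Psi,\tau\}$ is a subsolution off $\Lambda(v)$ and is constant near $\Lambda(v)$. It is therefore a subsolution in $B_{\bar r}$. Let $\tau\downarrow0$.

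For (11), take $Q=0$ and apply (4) to $\Psi_+$. On $\{v\ge\tilde v\}$ we have $v-\tilde v=\Psi_+-\frac\delta sy^{2s}$, which gives the estimate on that set. Then exchange $v$ and $\tilde v$. ∎

**Lemma 2 (trapping).** *There is $K=K(n,s)$ with the following property. Let $\frac12\le|\nabla\ell|\le2$, $|\ell(0)|\le1$ and $\varepsilon\le1/K$. If $v$ is an $\varepsilon$-solution in $B_1$ with $|v-h_\ell|\le\varepsilon$, then*

$$
(\ell-K\varepsilon)_+^{1+s}\le v\le(\ell+K\varepsilon)_+^{1+s}\quad\text{on }B'_{1/2}.
$$

*In particular, if $0\in\Gamma(v)$, then $|\ell(0)|\le K\varepsilon$.*

*Proof.* Since $t+R\ge y^2/(2R)$, we have $H_t\ge cy^2$ on the bounded range of arguments involved. Thus

$$
h_{\ell+\tau}-h_\ell\ge c\tau y^2,\qquad h_\ell-h_{\ell-\tau}\ge c\tau y^2\qquad\text{in }B_1,\quad 0\le\tau\le1 .
$$

Fix $z\in B'_{1/2}$ and let

$$
Q=4\Big(1+\frac1s\Big)\varepsilon\,\Big(|x-z|^2-\frac{n}{2-2s}\,y^2\Big).
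$$

This function is allowed in Lemma 1. On $z+S_{1/2}$ it satisfies $Q\ge(1+\frac1s)\varepsilon-C\varepsilon y^2$. With $K=C/c$ we get, on that half-sphere,

$$
v-h_{\ell+K\varepsilon}+\frac\varepsilon sy^{2s}-Q\le(C-cK)\,\varepsilon y^2=0 .
$$

By Lemma 1 and the maximum principle, the left side is nonpositive inside as well. At $(z,0)$ this is the upper bound. The same argument applied to $h_{\ell-K\varepsilon}-v$ gives the lower bound. ∎

## 4. The linear problem

Let $Z$ be either $\emptyset$ or $Z_0=\{x_n\le0,\ y=0\}$. Call $\phi\in H^1_{\rm loc}$ **$Z$-harmonic** if its trace vanishes on $Z$ and $\mathcal E(\phi,\zeta)=0$ for every test function whose trace vanishes on $Z$. By truncation it suffices to consider bounded $\zeta$.

Write $r=|X|$ and $\sigma(\lambda)=\lambda(\lambda+n-2s)$. For $\psi,\xi\in H^1(S_1)$ and $\chi\in C_c^\infty(0,\infty)$, polar coordinates give

$$
\mathcal E(r^\lambda\psi,\chi(r)\xi)=\int_0^\infty\chi\, r^{\lambda+n-2s-1}dr\ \int_{S_1}\big(\nabla\psi\cdot\nabla\xi-\sigma(\lambda)\psi\xi\big). \tag{12}
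$$

Consider the form $\int_{S_1}|\nabla\psi|^2$ on functions with zero trace on $Z\cap S_1$. By compactness, its eigenfunctions $\psi_j$ form an orthonormal basis of $L^2(S_1)$, and its eigenvalues tend to infinity. The eigenvalue $0$ occurs only for $Z=\emptyset$, with constant eigenfunction.

Every other eigenvalue is $\sigma(\lambda_j)$ for a unique $\lambda_j>0$, and then $\lambda_j+n-2s>0$. The function $r^{\lambda_j}\psi_j$ lies in $H^1_{\rm loc}$ and is $Z$-harmonic in the whole half-space. Indeed, for a bounded test function $\zeta$ vanishing on $Z$,

$$
\mathcal E(r^{\lambda_j}\psi_j,\zeta)=\lambda_j\int_0^\infty\frac{d}{dr}\Big(r^{\lambda_j+n-2s}\int_{S_1}\zeta(r\,\cdot)\psi_j\Big)dr=0 .
$$

**Lemma 3.** *Let $P$ be nonconstant, $Z$-harmonic in the half-space, and homogeneous of degree $\lambda$.*

*(a) If $Z=\emptyset$, then $\lambda\ge1$.*

*(b) If $Z=Z_0$ and $\lambda<2+s$, then $P=\dot h_m$ for some affine $m$.*

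*Proof.* Testing with $\chi(r)P$, where $\chi$ is a nonincreasing cutoff, gives

$$
\int\chi|\nabla P|^2=\lambda\int|\chi'|P^2/r .
$$

So $\lambda>0$, and homogeneous $Z$-harmonic functions of negative degree vanish.

If translations along $e_i$ preserve $Z$, the difference quotients of $P$ in that direction are $Z$-harmonic. By Caccioppoli's inequality they are bounded in $H^1_{\rm loc}$. Hence $\partial_iP$ is $Z$-harmonic, of degree $\lambda-1$.

(a) If $\lambda<1$, then $\partial_iP=0$ for all $i\le n$, so $P$ is a multiple of $y^\lambda$. The equation in $\{y>0\}$ forces $\lambda=2s$, which (3) excludes.

(b) First let $n=1$. The functions $T^{s+k}$, $k=0,1,\dots$, satisfy the boundary conditions of the eigenvalue problem: they vanish at $\omega=\pi$, and their flux $(\sin\omega)^{1-2s}\partial_\omega T^{s+k}$ is bounded and vanishes at $\omega=0$. By (8), $A$ acts triangularly on them, with distinct diagonal entries $\sigma(s+k)$. Their span is dense in $L^2(S_1)$ by the Weierstrass theorem. So the numbers $\sigma(s+k)$ are all the eigenvalues, and each is simple. By (12), $\lambda=s+k$ for some $k$, and $P$ is unique up to a factor. For $k=0$ and $k=1$ it is a multiple of $U$ and of $H$, respectively.

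For general $n$, differentiate $P$ in the variables $x'$ until reaching a nonzero function independent of $x'$. This process ends because the degrees stay positive. The case $n=1$ then shows that $\lambda-s$ is a nonnegative integer, so $\lambda\in\{s,1+s\}$.

If $\lambda=s$, then $\nabla_{x'}P=0$ and $P$ is a multiple of $U$. If $\lambda=1+s$, then $\partial_iP=a_iU$ for $i<n$. Each $x_iU$ is $Z_0$-harmonic, because $\partial_iU=0$ gives $\mathcal E(x_iU,\zeta)=\mathcal E(U,x_i\zeta)$. Thus $P-\sum_{i<n}a_ix_iU$ is $Z_0$-harmonic and independent of $x'$, so it is a multiple of $H$. Now use (10). ∎

By (a), the first nonzero eigenvalue for $Z=\emptyset$ is at least $\sigma(1)$. This is the Poincaré inequality

$$
\int_{S_1}|\nabla\psi|^2\ge\sigma(1)\int_{S_1}\psi^2\qquad\text{if }\int_{S_1}\psi=0. \tag{13}
$$

**Lemma 4.** *If $\phi$ is $Z_0$-harmonic in $B_{1/2}$ and $|\phi|\le1$, there is an affine $m$, with coefficients bounded by $C$, such that*

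$$
\|(\phi-\dot h_m)(\rho\,\cdot)\|_{L^2(B_2)}\le C\rho^{2+s}\qquad\text{for }0<\rho\le\tfrac18 .
$$

*Proof.* Let $\phi_j(r)=\int_{S_1}\phi(r\,\cdot)\psi_j$. Testing with $\chi(r)\psi_j$ gives

$$
(r^{n+1-2s}\phi_j')'=\sigma(\lambda_j)\,r^{n-1-2s}\phi_j .
$$

The solutions are spanned by $r^{\lambda_j}$ and $r^{-(\lambda_j+n-2s)}$. Since $\phi$ is bounded, $\phi_j=a_j(2r)^{\lambda_j}$, and Parseval's identity as $r\uparrow\frac12$ gives $\sum a_j^2\le C$.

By Lemma 3(b), the finitely many terms of $\phi=\sum a_j(2r)^{\lambda_j}\psi_j$ with $\lambda_j<2+s$ add up to some $\dot h_m$ with bounded coefficients. At radius $r<\frac12$, the remaining sum has $L^2(S_1)$ norm at most $Cr^{2+s}$. Integrate in the radius. ∎

## 5. Improvement of flatness

**Proposition 5.** *Fix $\gamma\in(0,1)$. There are $\rho,\varepsilon_0\in(0,1)$ and $C_0$, depending only on $n,s,\gamma$, with the following property. Let $\frac12\le|p|\le2$ and $0<\varepsilon\le\varepsilon_0$. Let $v$ be an $\varepsilon_0\varepsilon$-solution in $B_1$ with $0\in\Gamma(v)$ and $|v-h_p|\le\varepsilon$. Then there is $\tilde p$ with $|\tilde p-p|\le C_0\varepsilon$ and*

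$$
|\rho^{-1-s}v(\rho\,\cdot)-h_{\tilde p}|\le\rho^\gamma\varepsilon\quad\text{in }B_1 .
$$

*Proof.* Rotating and dividing by $|p|^{1+s}$, we may assume $p=e_n$. This changes $\varepsilon_0$ and $C_0$ only by bounded factors. We choose $\rho\le\frac18$ and $C_0$ at the end; the constants $C$ below do not depend on them.

If no $\varepsilon_0$ works, there are $\delta_k$-solutions $v_k$ violating the conclusion, with

$$
0\in\Gamma(v_k),\qquad|v_k-h|\le\varepsilon_k\to0,\qquad\delta_k/\varepsilon_k\to0 .
$$

By (11), a subsequence of $(v_k-h)/\varepsilon_k$ converges weakly in $H^1(B_{1/2})$ and strongly in $L^2(B_{1/2})$ to some $\phi$ with $|\phi|\le1$.

*The limit is $Z_0$-harmonic.* By Lemma 2, on $B'_{1/2}$ we have $v_k=0$ where $x_n\le-K\varepsilon_k$, and $v_k>0$ where $x_n>K\varepsilon_k$. The first fact gives $\phi=0$ on $Z_0$.

Let $\zeta$ be a bounded test function in $B_{1/2}$ vanishing on $Z_0$, and let $\zeta_\tau=\zeta(\cdot-\tau e_n)$ with $\tau>0$ small. By the second fact, for large $k$ equality holds in (5) with $\zeta_\tau$, for both $v_k$ and $h$. Therefore

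$$
|\mathcal E(v_k-h,\zeta_\tau)|\le\delta_k\int|\zeta|\,dx .
$$

Divide by $\varepsilon_k$, let $k\to\infty$, and then let $\tau\downarrow0$. This gives $\mathcal E(\phi,\zeta)=0$.

*The new half-space solution.* Take $m$ from Lemma 4. By (10),

$$
(v_k-h_{x_n+\varepsilon_km})/\varepsilon_k\to\phi-\dot h_m\quad\text{in }L^2(B_{1/2}).
$$

Set

$$
\bar v_k=\rho^{-1-s}v_k(\rho\,\cdot),\qquad p_k=e_n+\varepsilon_k\nabla m,\qquad \ell_k(x)=p_k\cdot x+\varepsilon_km(0)/\rho .
$$

For large $k$, Lemma 4 gives $\|\bar v_k-h_{\ell_k}\|_{L^2(B_2)}\le C\rho\varepsilon_k$. Moreover, $\bar v_k$ is a $\rho^{s-1}\delta_k$-solution, and $\rho^{s-1}\delta_k\le\rho\varepsilon_k$ for large $k$. So (11) yields

$$
|\bar v_k-h_{\ell_k}|\le C\rho\varepsilon_k\quad\text{in }B_1 .
$$

Since $0\in\Gamma(\bar v_k)$, Lemma 2 gives $|\ell_k(0)|\le C\rho\varepsilon_k$. We may therefore drop the constant term of $\ell_k$:

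$$
|\bar v_k-h_{p_k}|\le C\rho\varepsilon_k\ \text{ in }B_1,\qquad|p_k-e_n|\le C\varepsilon_k .
$$

Choosing $C_0=C$ and $\rho$ with $C\rho\le\rho^\gamma$, we reach a contradiction. ∎

## 6. Regular points are flat

**Proposition 6.** *Let $w$ solve (1), let $x_0$ be regular, and write $d=d_{x_0}$. After a rotation, there are $r_k\downarrow0$ and $\alpha>0$ such that*

$$
u_k:=v_{x_0}(x_0+r_k\,\cdot)/d(r_k)\to\alpha h\ \text{ locally uniformly},\qquad r_k^{2s+\theta}/d(r_k)\to0 .
$$

*Proof.* **Compactness.** Put $\kappa=1+s$. By (2), $d$ is increasing near $0$, $d(r)=r^{\kappa+o(1)}$, and $d(tr)/d(r)\to t^\kappa$ for each $t>0$. Since $2s+\theta>\kappa$, we get $r^{2s+\theta}/d(r)\to0$.

Take any $r_k\downarrow0$. On each fixed ball the $u_k$ are bounded in $L^2$ and are $\delta_k$-solutions with $\delta_k\to0$. By (11) with $\tilde v=0$, they are bounded in $H^1_{\rm loc}$, so a subsequence converges in $L^2_{\rm loc}$. By (11) applied to the pairs $u_k,u_j$, it converges locally uniformly and in $H^1_{\rm loc}$. Call the limit $v$.

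The function $v$ is a $0$-solution. Indeed, if $\zeta$ is admissible for $v$, take a cutoff $0\le\chi\le1$ equal to $1$ on the support of $\zeta$. Then $\zeta+\chi(v-u_k)$ is admissible for $u_k$, and (5) passes to the limit. Also $\int_{S_1}v(r\,\cdot)^2=r^{2\kappa}$. With (6), this gives for a.e. $r$

$$
\int_{S_r}v^2=r^{n+3},\qquad\int_{B_r}|\nabla v|^2=\int_{S_r}v\,\partial_rv=\kappa r^{n+2}. \tag{14}
$$

**Homogeneity.** For a.e. $r$, let $\hat v$ be the $\kappa$-homogeneous function equal to $v$ on $S_r$. Since $\hat v\ge0$ on $\{y=0\}$, (5) shows that $v$ has no more energy than $\hat v$ in $B_r$. Using (14) and the homogeneity of $\hat v$,

$$
\int_{S_r}|\nabla v|^2=\frac{n+2}{r}\int_{B_r}|\nabla v|^2\le\frac{n+2}{r}\int_{B_r}|\nabla\hat v|^2=\int_{S_r}|\nabla\hat v|^2 .
$$

The tangential gradients agree on $S_r$, so $\int_{S_r}(r\partial_rv)^2\le\kappa^2r^{n+3}$. Expanding the square and using (14), we get $\int_{S_r}(r\partial_rv-\kappa v)^2\le0$. Hence $v$ is $\kappa$-homogeneous.

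**Reduction to two variables.** Let $e\in\mathbb R^n$. Apply Lemma 1 to $v$ and its translates $v(\cdot+te)$. It shows that the difference quotients $(v(\cdot+te)-v)/t$ are bounded in $H^1_{\rm loc}$ and that their absolute values are subsolutions. Thus $\partial_ev=r^s\psi_e$ with $\psi_e\in H^1(S_1)$, and $r^s|\psi_e|$ is a subsolution. Formula (12) with $\psi=\xi=|\psi_e|$ gives

$$
\int_{S_1}|\nabla\psi_e|^2\le\sigma(s)\int_{S_1}\psi_e^2 .
$$

But $\sigma(1)-\sigma(s)=(1-s)(n+1-s)>0$. By (13), $\partial_ev=0$ whenever $\int_{S_1}\psi_e=0$. This is a single linear condition on $e$. After a rotation, $v$ therefore depends only on $(x_n,y)$.

**Identification.** The angular part of $v$ solves the second order equation (7) with $\lambda=1+s$. The functions $H(\pm x_n,y)$ provide two independent solutions. So

$$
v=\alpha H(x_n,y)+\beta H(-x_n,y),
$$

and $\alpha,\beta\ge0$ because $v\ge0$ on $\{y=0\}$. Since $v\not\equiv0$, we may orient the $x_n$-axis so that $\alpha>0$. Then $v>0$ on $\{x_n>0,\ y=0\}$, so its flux vanishes there. By (9), $\beta=0$. ∎

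## 7. Proof of the Theorem

Let $\gamma=\theta+s-1\in(0,1)$ and take $\rho,\varepsilon_0,C_0$ from Proposition 5. Let $\varepsilon\le\varepsilon_0$ be small, depending only on $n,s,\gamma$.

**Normalization.** In the notation of Proposition 6, replace $w$ and $f$ by

$$
\frac{w(x_0+r_k\,\cdot)}{\alpha\, d(r_k)}\qquad\text{and}\qquad\frac{r_k^{2s}f(x_0+r_k\,\cdot)}{\alpha\, d(r_k)},
$$

with $k$ large. This preserves (1) and the notion of regular point. We may thus assume

$$
x_0=0,\qquad|v_0-h|\le\varepsilon/2\ \text{ in }B_1,\qquad c_s[f]_{C^\theta}\le\varepsilon_0\varepsilon .
$$

By continuity of $W$ and $f$, there is $\eta\in(0,\frac1{36})$ such that $|v_z(z+\cdot)-h|\le\varepsilon$ in $B_1$ for all $z\in\Gamma\cap B'_\eta$.

**Iteration.** Fix such a $z$ and put $V_r=r^{-1-s}v_z(z+r\,\cdot)$. Then $0\in\Gamma(V_r)$, and $V_r$ is an $\varepsilon_0\varepsilon r^\gamma$-solution in $B_1$. Starting from $p^{(0)}=e_n$, Proposition 5 gives vectors $p^{(j)}$ with

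$$
|V_{\rho^j}-h_{p^{(j)}}|\le\varepsilon\rho^{j\gamma}\ \text{ in }B_1,\qquad|p^{(j+1)}-p^{(j)}|\le C_0\varepsilon\rho^{j\gamma}.
$$

For small $\varepsilon$ they all stay within $\frac14$ of $e_n$, so the induction continues. They converge to some $p_z$ with $|p_z-e_n|\le\frac14$, and

$$
|V_r-h_{p_z}|\le C\varepsilon r^\gamma\quad\text{in }B_1,\qquad0<r\le1. \tag{15}
$$

Apply Lemma 2 to $V_r$ with $r=3|x-z|$. For small $\varepsilon$ and $|x-z|\le\frac13$, we obtain

$$
\Big(p_z\cdot(x-z)-\tfrac14|x-z|^{1+\gamma}\Big)_+\le w(x)^{\frac1{1+s}}\le\Big(p_z\cdot(x-z)+\tfrac14|x-z|^{1+\gamma}\Big)_+ . \tag{16}
$$

**The point $z$ is regular.** By (15) and scaling, $V_r\to h_{p_z}\not\equiv0$ uniformly in $B_2$. By (11), the convergence also holds in $H^1(B_1)$. Then (6) gives

$$
\frac{r\,d_z'(r)}{d_z(r)}=\frac{\int_{B_1}|\nabla V_r|^2+O(r^\gamma)}{\int_{S_1}V_r^2}\ \longrightarrow\ \frac{\int_{B_1}|\nabla h_{p_z}|^2}{\int_{S_1}h_{p_z}^2}=1+s .
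$$

**The free boundary is a graph.** By (16), for $z\in\Gamma\cap B'_\eta$ and $|x-z|\le\frac13$,

$$
w(x)>0\ \text{ if }\ x_n-z_n>\tfrac12|x-z|,\qquad w(x)=0\ \text{ if }\ x_n-z_n<-\tfrac12|x-z| .
$$

Consider the cylinder $\mathcal C=\{|x'|<\eta/2,\ |x_n|<\eta/2\}$. Its top and bottom lie in the two open cones with vertex $z=0$. So every vertical segment crossing $\mathcal C$ meets $\Gamma$ inside $\mathcal C$. The cones at an intersection point show that this point is unique, with $w>0$ above it and $w=0$ below it. Hence, in $\mathcal C$,

$$
\{w=0\}=\{x_n\le G(x')\},\qquad\Gamma=\{x_n=G(x')\},
$$

and the cones also show that $G$ is Lipschitz.

**The graph is $C^{1+\gamma}$.** Let $z,\bar z\in\Gamma\cap\mathcal C$ and $r=|z-\bar z|>0$. Since $w(\bar z)=0$ and $\bar z$ is a limit of points where $w>0$, (16) gives

$$
|p_z\cdot(\bar z-z)|\le\tfrac14r^{1+\gamma}.
$$

Thus $G$ is differentiable at $z'$, with $\partial_iG(z')=-(p_z)_i/(p_z)_n$.

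The ball $z+4re_n+B'_r$ lies within distance $6r\le\frac13$ of both $z$ and $\bar z$. On it, the affine functions $p_z\cdot(x-z)$ and $p_{\bar z}\cdot(x-\bar z)$ are positive. By (16), both are within $Cr^{1+\gamma}$ of $w^{1/(1+s)}$ there. Their difference is thus bounded by $Cr^{1+\gamma}$ on a ball of radius $r$, so

$$
|p_z-p_{\bar z}|\le C|z-\bar z|^\gamma .
$$

Since $(p_z)_n\ge\frac34$, it follows that $\nabla G\in C^\gamma$. Multiplying $G$ by a cutoff and shrinking the neighborhood, we obtain $G\in C^{1+\gamma}(\mathbb R^{n-1})$. ∎
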